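\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbf T}
\newcommand{\one}{\mathbf 1}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}

\title{Unimodularity for Galton--Watson trees\\ with arbitrary finite sets of types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\nu$ be a Galton--Watson measure with finitely many types, which need not
be visible in the tree. We identify the measures that are reversible for simple
random walk and have $\nu$-trees as descendant subtrees with the points of an
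explicit polytope. Each of them is obtained, by merging labels, from a reversible
measure whose types are ordered pairs of finitely many labels. No irreducibility,
moment or independence assumption is needed, and the statement fails for
countably many types. We also extend Altok's existence criterion from two
relabeling functions to arbitrary ones, allowing randomization when there are
leaves, and we answer Altok's question on conditional independence.
\end{abstract}

\section{Introduction}

Simple random walk on a random tree, seen from the walker, is a Markov chain on
rooted trees. Its reversible measures are the degree-biased versions of
unimodular measures \cite{AL}, and they give access to quantities such as the
speed of the walk \cite{LPP}. In this paper we determine the reversible measures
whose descendant subtrees are multi-type Galton--Watson trees.

With a single type there is always such a measure, the augmented Galton--Watson
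measure of \cite{LPP}. With several types and deterministic offspring there is an
obstruction: the trees must be descendant subtrees of the cover of a finite
undirected graph. This was shown in \cite{A10}; see also \cite{BK}.

Altok \cite{A13} formulated the general problem as follows. Let $\mu$ be a
measure on rooted labeled trees, and let $f$ be a \emph{relabeling function},
which assigns a type to each vertex other than the root. Write $\mu\sim_f\nu$ if,
given the labels of the root and its neighbors, the typed subtrees below the
neighbors are independent Galton--Watson trees with the offspring distributions
of $\nu$. For which $\nu$ can $\mu$ be reversible? The main result of \cite{A13},
Theorem~3.5, settles this when $\nu$ is strongly connected and the type of a
vertex is the pair formed by its parent's label and its own. For this $f$ we call
$\mu$ a \emph{pair measure}. Theorem~4.1 of \cite{A13} treats types equal to
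labels. That paper ends by asking what happens for other relabeling functions,
and whether the independence of the subtrees follows from reversibility.

The later work that we know of constructs and uses measures of the same kind. Up
to the degree bias, reversible pair measures are colored unimodular
Galton--Watson trees in the sense of Bordenave and Caputo \cite{BC}, who obtained
these as limits of colored configuration models and used them to approximate
general unimodular trees. See \cite{DA} for marked trees, \cite{PM} for a related
configuration model, and \cite{BBS} for regular trees, where they are called
edge-Markov processes. Re-rooting for Poisson offspring under detailed balance is
treated in \cite{HS}. In these models the type of a directed edge comes with a
type for the reversed edge. A general Galton--Watson measure provides nothing of
the sort.

We treat every $\nu$ with finitely many types, and assume only that one subtree
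at a time is a $\nu$-tree. Theorem~\ref{tmain} identifies the reversible measures
with this property with a polytope of symmetric bilinear forms. For unlabeled
trees, the main condition on a form is that the offspring generating function,
restricted to a certain subspace, is a gradient with respect to it. The theorem
also shows that all these measures come from pair measures by merging labels. In
particular (Corollary~\ref{cuniv}):
\begin{quote}
\emph{A unimodular random tree is a Galton--Watson tree with finitely many types
if and only if it is obtained by merging labels from a unimodular pair measure
with finitely many labels.}
\end{quote}
This is the random counterpart of the description by covers of finite graphs. On
a regular tree it implies that an automorphism-invariant hidden Markov process
with finitely many states is a vertexwise function of an \emph{invariant}
edge-Markov process with finitely many states. The analogous statement with
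countably many types and labels is false (Proposition~\ref{pcount}).

We then take up the two questions of \cite{A13}. Theorem~\ref{tgeneral} gives a
necessary and sufficient condition on $\nu$ for the existence of some $f$ and
some reversible $\mu$ with $\mu\sim_f\nu$. If $\nu$ allows childless vertices,
the function $f$ that we construct uses auxiliary randomness; otherwise it does
not. Theorem~\ref{tlocal} gives the condition when $f$ is an arbitrary function
of the labels of a vertex and its parent. Theorem~\ref{tindep} shows that
reversibility does imply independence for both relabelings of \cite{A13}. For
general types it does not (Example~\ref{xsigned}).

Two ideas are borrowed from the theory of functions of finite Markov chains: the
linear space spanned by the probabilities of words \cite{G}, whose version for
trees is in \cite{BR}, and the use of the generators of an invariant polyhedral
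cone as new states \cite{D,H}. The new steps are the choice of a cone on which
the form is nonnegative (Lemma~\ref{lcone}) and a coupling of the types seen from
all roots at once (Lemma~\ref{lpair}).

\section{Definitions and notations}

All trees are locally finite. Let $\T_n$ be the space of isomorphism classes of
rooted trees with vertex labels in $[n]:=\{1,\dots,n\}$. Unlabeled trees are the
case $n=1$, in which we omit labels from the notation. A \emph{projection} of a
measure on $\T_N$ is its image when a map $[N]\to[n]$ is applied to every label.

For adjacent vertices $v,w$ of $T$, let $T_{vw}$ be the component of $w$, rooted
at $w$, after the edge between them is removed. Let $(T,o)$ have law $\mu$. We
always assume that $o$ is not isolated. Let $o'$ be a uniformly chosen neighbor
of $o$ and put
\[
A:=T_{oo'},\qquad B:=T_{o'o}.
\]
The measure $\mu$ is \emph{reversible} if the pair of classes $((T,o),(T,o'))$ is
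exchangeable.

\begin{lemma}\label{lexch}
The measure $\mu$ is reversible if and only if $(A,B)$ is exchangeable.
\end{lemma}

\begin{proof}
The Borel map $(A,B)\mapsto((T,o),(T,o'))$ commutes with exchanging the
coordinates, so it suffices to show that it is injective. The class $(T,o')$
determines the label of $o'$ and the multiset of classes $(T,w)$ over the
neighbors $w$ of $o'$. Removing one copy of $(T,o)$ leaves the multiset for the
children of $o'$. By induction on $r$, the pair $((T,o),(T,o'))$ therefore
determines the first $r$ levels of $A$, and likewise those of $B$.
\end{proof}

It follows that reversibility is preserved by projections. It is also preserved
by adding random marks according to a rule that respects isomorphisms and does
not refer to the root.

We test measures against functions on $\T_n$ called \emph{patterns}. The constant
function $1$ is a pattern, written $*$. If $i\in[n]$, $k\ge0$ and $a_1,\dots,a_k$
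are patterns, then so is the following function $(i;a_1,\dots,a_k)$. It vanishes
unless the root has label $i$ and exactly $k$ children. In that case, if their
subtrees are $T_1,\dots,T_k$, it equals the average of $\prod_r a_r(T_{\tau(r)})$
over the permutations $\tau$ of $[k]$.

Consider the event that the ball of radius $r$ about the root, with the labels at
depth $r$ ignored, is isomorphic to a given tree. Its indicator is a multiple of
a pattern, and these events form a generating $\pi$-system together with
$\emptyset$. So the integrals of patterns determine a finite measure on $\T_n$.
Put
\[
M_\mu(a,b):=\mathbf E[a(A)b(B)].
\]
By Lemma~\ref{lexch}, $\mu$ is reversible if and only if $M_\mu$ is symmetric.
Choosing $o'$ and then ordering the other neighbors uniformly orders all the
neighbors uniformly. Hence
\begin{equation}\label{estar}
M_\mu\bigl(a_0,(i;a_1,\dots,a_k)\bigr)=\int(i;a_0,a_1,\dots,a_k)\,d\mu .
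\end{equation}
Thus $M_\mu$ determines $\mu$, and the left side of \eqref{estar} is symmetric in
$a_0,\dots,a_k$.

A \emph{Galton--Watson measure} $\nu$ with type set $S$ is given by numbers
$\nu_s(i;s_1,\dots,s_k)$, symmetric in $s_1,\dots,s_k$. Such a number is the
probability that a vertex of type $s$ has label $i$ and $k$ children whose types,
in uniformly random order, are $s_1,\dots,s_k$. The set $S$ is finite except in
Section~\ref{scount}. Let $P_s$ be the law on $\T_n$ of the tree grown from type
$s$, with the types erased. We call $\nu$ \emph{strongly connected} if every type
can have descendants of every type, and \emph{leafless} if every type has at
least one child almost surely.

Define symmetric multilinear maps $F_{i,k}\colon(\R^S)^k\to\R^S$ by
\[
F_{i,k}(x_1,\dots,x_k)(s):=\sum_{s_1,\dots,s_k}
\nu_s(i;s_1,\dots,s_k)\,x_1(s_1)\cdots x_k(s_k).
\]
Here $F_{i,0}$ is a vector, and $\sum_{i,k}F_{i,k}(\one,\dots,\one)=\one$, where
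$\one$ is the all-ones vector. When $n=1$, the offspring generating function is
$F(x):=\sum_kF_k(x,\dots,x)$.

Let $U$ be the smallest subspace of $\R^S$ that contains $\one$ and is closed
under all $F_{i,k}$, $k\ge0$. Let $U_+:=U\cap[0,\infty)^S$. For a pattern $a$,
define $h(a)\in\R^S$ by $h(a)(s):=\int a\,dP_s$. Then
\begin{equation}\label{eh}
h(*)=\one,\qquad h(i;a_1,\dots,a_k)=F_{i,k}\bigl(h(a_1),\dots,h(a_k)\bigr).
\end{equation}
So the vectors $h(a)$ span $U$, and $U=\R^S$ exactly when the $P_s$ are linearly
independent.

Relabeling functions are measurable and respect isomorphisms. A \emph{randomized}
relabeling function may also use independent uniform variables attached to the
vertices other than the root. In the relation $\mu\sim_f\nu$ of the introduction,
$\nu$ has no labels, and the types of the neighbors of the root may remain random
after the conditioning. Pair measures are not required to be strongly connected.

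Finally, we need to store edge colors in vertex labels. Let $K$ be a finite set
with an involution $c\mapsto\bar c$. Suppose that the directed edges of a tree
have colors in $K$, with $c(w,v)=\overline{c(v,w)}$. In the group
$\Gamma:=(\Z/4\Z)^K$ put $\gamma(c):=\delta_c-\delta_{\bar c}$ if $c\ne\bar c$,
and $\gamma(c):=2\delta_c$ otherwise. Then $\gamma$ is injective and
$\gamma(\bar c)=-\gamma(c)$. The \emph{encoding} of the colors is a uniformly
chosen solution $g\colon V(T)\to\Gamma$ of the equations
\[
g(w)-g(v)=\gamma(c(v,w)).
\]
This rule does not refer to the root. The value $g(o)$ is uniform and independent
of the colored tree, and the color of an edge can be read from $g$ at its
endpoints.

\section{Main results}

Let $\cR(\nu)$ be the set of reversible probability measures on $\T_n$ under
which the conditional law of $A$, given the label and the degree of the root, is
a convex combination of the $P_s$. Nothing is assumed about the joint law of
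different subtrees.

Let $\cB(\nu)$ be the set of symmetric bilinear forms $m$ on $U$ such that
\begin{enumerate}
\item[(B1)] $m(x_0,F_{i,k}(x_1,\dots,x_k))$ is symmetric in
$x_0,\dots,x_k\in U$, for all $i$ and $k$;
\item[(B2)] $m(\one,\one)=1$;
\item[(B3)] $m(x,\one)\ge0$ and $m(x,F_{i,0})\ge0$ for all $x\in U_+$ and
$i\in[n]$.
\end{enumerate}
The cone $U_+$ is finitely generated, so $\cB(\nu)$ is a polyhedron. If the
number of children is bounded, it is given by a finite linear system.

\begin{lemma}\label{lform}
For each $\mu\in\cR(\nu)$ there is a unique $m\in\cB(\nu)$ such that
\begin{equation}\label{eform}
M_\mu(a,b)=m\bigl(h(a),h(b)\bigr)\qquad\text{for all patterns }a,b.
\end{equation}
\end{lemma}

\begin{proof}
We show by induction on $b$ that there is a linear functional $L_b$ on $\R^S$
with $M_\mu(a,b)=L_b(h(a))$ for all $a$. If $b=*$ or $b=(i;)$, then $b(B)$ is a
function of the label and degree of the root. So $L_b$ exists by the definition
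of $\cR(\nu)$, and it can be taken with nonnegative coefficients. If
$b=(i;b_1,\dots,b_k)$ with $k\ge1$, then \eqref{estar} and reversibility give
\begin{equation}\label{emove}
M_\mu(a,b)=M_\mu\bigl(b_1,(i;a,b_2,\dots,b_k)\bigr)
=M_\mu\bigl((i;a,b_2,\dots,b_k),b_1\bigr).
\end{equation}
This equals $L_{b_1}(F_{i,k}(h(a),h(b_2),\dots,h(b_k)))$, which is linear in
$h(a)$.

Thus $M_\mu$ respects all linear relations among the vectors $h(a)$ in its first
argument, and by symmetry in its second. These vectors span $U$, so
\eqref{eform} defines a unique symmetric bilinear form on $U$. Now (B1) follows
from \eqref{estar} and multilinearity, (B2) from $M_\mu(*,*)=1$, and (B3) from
the initial cases of the induction.
\end{proof}

For the converse we start with a special kind of form. A symmetric real matrix
$(m_{st})_{s,t\in S}$ \emph{balances} $\nu$ if
\begin{equation}\label{ebal}
\rho_m(i;s_0,\dots,s_k):=\sum_t m_{s_0t}\,\nu_t(i;s_1,\dots,s_k)
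\end{equation}
is symmetric in $s_0,\dots,s_k$ for all $i$ and $k$. This is (B1) on all of
$\R^S$. A \emph{probability matrix} has nonnegative entries with total sum $1$.

\begin{lemma}\label{lpair}
Suppose that a symmetric probability matrix $m$ balances $\nu$. Then there is a
reversible pair measure $\mu'$ on some $\T_N$ with a projection $\mu$ on $\T_n$
such that
\[
M_\mu(a,b)=\sum_{s,t}m_{st}\,h(a)(s)\,h(b)(t).
\]
If $n=1$, then moreover $\mu'\sim_f\nu$ for some $f$ under which the type of a
vertex is a function of its label and its parent's label.
\end{lemma}

\begin{proof}
Write $\rho=\rho_m$. The colors are the pairs $c=(s,t)$ with $m_c:=m_{st}>0$, and
$\bar c:=(t,s)$. For $c_r=(s_r,t_r)$ define
\[
W(i;c_0,\dots,c_k):=\rho(i;s_0,\dots,s_k)\prod_{r=0}^k
\frac{m_{s_rt_r}\,\nu_{t_r}\bigl(i;(s_l)_{l\ne r}\bigr)}{\rho(i;s_0,\dots,s_k)},
\]
with $W:=0$ where $\rho=0$. This is symmetric in $c_0,\dots,c_k$. Since $m$
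balances $\nu$, the $r$th fraction sums to $1$ over $t_r$. Therefore
\begin{equation}\label{emarg}
\sum_{t_1,\dots,t_k}W(i;c_0,\dots,c_k)=m_{s_0t_0}\,\nu_{t_0}(i;s_1,\dots,s_k).
\end{equation}
This also holds where $\rho=0$, because the terms in \eqref{ebal} are
nonnegative. By \eqref{emarg}, $W$ is a probability distribution and
\[
\nu^*_c(i;c_1,\dots,c_k):=W(i;\bar c,c_1,\dots,c_k)/m_c
\]
is a Galton--Watson measure whose types are colors. Also by \eqref{emarg}, under
$\nu^*_{(s,t)}$ the label and the first coordinates of the children have law
$\nu_s$, whatever $t$ is. Hence keeping only first coordinates turns a
$\nu^*$-tree of type $(s,t)$ into a $\nu$-tree of type $s$.

Choose the label of the root and the colors of the edges leaving it according to
$W$. Below each such edge, of color $c$ say, grow an independent $\nu^*$-tree of
type $c$. An edge from a parent to a child is colored by the type of the child,
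and its reverse by the conjugate color.

The edge $(o,o')$ has color $c$ with probability $m_c$. Given this, the label of
$o$ and the colors of its other edges have law
$W(i;c,c_1,\dots,c_k)/m_c=\nu^*_{\bar c}(i;c_1,\dots,c_k)$. So $A$ and $B$ are
conditionally independent $\nu^*$-trees of types $c$ and $\bar c$. As
$m_c=m_{\bar c}$, the law of the colored tree is invariant under exchanging $o$
and $o'$. After the colors are erased, $(A,B)$ has law
$\sum m_{st}P_s\otimes P_t$, which gives the formula for $M_\mu$.

Let $g$ be the encoding of the colors. Append $g(v)$ to the label of each vertex
$v$, and let $\mu'$ be the resulting law, which is reversible. The new labels of
a vertex and its parent determine the color $c$ of the edge between them and the
old label $i$ of the vertex. Given all new labels up to some level, the subtrees
starting at that level are independent, and each is a $\nu^*$-tree of its type
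$c$ conditioned on its root label $i$. Thus $\mu'$ is a pair measure. If $n=1$,
there is no conditioning on $i$, and we let $f$ return the first coordinate of
$c$.
\end{proof}

A form in $\cB(\nu)$ is defined only on $U$, and even when $U=\R^S$ its matrix
may have negative entries. A change of types removes both difficulties.

\begin{lemma}\label{lcone}
Let $m\in\cB(\nu)$. There are a Galton--Watson measure $\nu'$ with labels in
$[n]$ and type set $S'$, where $|S'|\le2^{|S|^2}$, and vectors $u_j\in U_+$,
$j\in S'$, such that
\begin{enumerate}
\item[(i)] $m(x,u_j)\ge0$ for all $x\in U_+$ and $j\in S'$;
\item[(ii)] $m'_{jl}:=m(u_j,u_l)$ is a symmetric probability matrix that balances
$\nu'$;
\item[(iii)] $h(a)=\sum_jh'(a)(j)\,u_j$ for all patterns $a$, where $h'$ is
defined from $\nu'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the cone
\[
C:=\{x\in U_+: m(x,y)\ge0\text{ for all }y\in U_+\}.
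\]
By (B3) it contains $\one$ and every $F_{i,0}$. If $k\ge1$,
$x_1,\dots,x_k\in C$ and $y\in U_+$, then (B1) gives
\[
m\bigl(y,F_{i,k}(x_1,\dots,x_k)\bigr)
=m\bigl(x_1,F_{i,k}(y,x_2,\dots,x_k)\bigr)\ge0,
\]
because $F_{i,k}$ preserves $U_+$. So $C$ is closed under every $F_{i,k}$.

Let $q=|S|$. An extreme ray of $U_+$ is determined by the coordinates that vanish
on it, so there are at most $2^q$ such rays. Hence $C$ is a pointed cone defined
in $U$ by at most $q+2^q\le2^{q+1}$ linear inequalities. Each extreme ray of $C$
is determined by $\dim U-1\le q-1$ of the corresponding equalities. Thus $C$ is
generated by nonzero vectors $e_j$, $j\in J$, with $|J|\le2^{q^2}$. Choose
numbers $\kappa_j(i;j_1,\dots,j_k)\ge0$, symmetric in $j_1,\dots,j_k$, with
\begin{equation}\label{ekappa}
F_{i,k}(e_{j_1},\dots,e_{j_k})=\sum_{j\in J}\kappa_j(i;j_1,\dots,j_k)\,e_j.
\end{equation}

We now normalize these numbers. The set
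$Z:=\{z\in[0,\infty)^J:\sum_jz_je_j=\one\}$ is nonempty, compact and convex. For
$z\in Z$ put
\[
\Phi_{i,k}(z)_j:=\sum_{j_1,\dots,j_k}\kappa_j(i;j_1,\dots,j_k)\,
z_{j_1}\cdots z_{j_k},\qquad\Phi:=\sum_{i,k}\Phi_{i,k}.
\]
By \eqref{ekappa}, $\sum_j\Phi_{i,k}(z)_je_j=F_{i,k}(\one,\dots,\one)$. In
particular
\[
0\le\Phi_{i,k}(z)_j\le\|F_{i,k}(\one,\dots,\one)\|_1/\|e_j\|_1,
\]
and the right side is summable over $i$ and $k$. So $\Phi$ is continuous and maps
$Z$ into $Z$. By Brouwer's theorem it has a fixed point $z$. Let
$S':=\{j:z_j>0\}$, and for indices in $S'$ put
\[
u_j:=z_je_j,\qquad
\nu'_j(i;j_1,\dots,j_k):=\kappa_j(i;j_1,\dots,j_k)\,z_{j_1}\cdots z_{j_k}/z_j.
\]
For $j\in S'$, the equation $\Phi(z)_j=z_j$ says that $\nu'_j$ is a probability
distribution. For $j\notin S'$, it says that $\kappa_j(i;j_1,\dots,j_k)=0$
whenever $j_1,\dots,j_k\in S'$. Consequently
\begin{equation}\label{eu}
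\sum_{j\in S'}u_j=\one,\qquad
F_{i,k}(u_{j_1},\dots,u_{j_k})=\sum_{j\in S'}\nu'_j(i;j_1,\dots,j_k)\,u_j.
\end{equation}

Property (i) holds because $u_j\in C$. So $m'$ is nonnegative, and its entries
sum to $m(\one,\one)=1$. By \eqref{eu},
\[
\sum_lm'_{j_0l}\,\nu'_l(i;j_1,\dots,j_k)
=m\bigl(u_{j_0},F_{i,k}(u_{j_1},\dots,u_{j_k})\bigr),
\]
which is symmetric by (B1). This proves (ii). Property (iii) follows from
\eqref{eh} and \eqref{eu} by induction on $a$.
\end{proof}

\begin{theorem}\label{tmain}
Let $\nu$ be any Galton--Watson measure with finitely many types.
\begin{enumerate}
\item[(i)] Equation \eqref{eform} defines an affine bijection between $\cR(\nu)$
and $\cB(\nu)$, and $\cB(\nu)$ is a polytope. In particular, $\cR(\nu)$ is
nonempty if and only if \textup{(B1)--(B3)} have a solution.
\item[(ii)] Every measure in $\cR(\nu)$ is a projection of a reversible pair
measure with finitely many labels.
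\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lform} gives an affine map $\cR(\nu)\to\cB(\nu)$. It is injective
because $M_\mu$ determines $\mu$.

Let $m\in\cB(\nu)$. Apply Lemma~\ref{lcone}, and then Lemma~\ref{lpair} to $\nu'$
and $m'$. We obtain a projection $\mu$ of a reversible pair measure with
\[
M_\mu(a,b)=\sum_{j,l}m(u_j,u_l)\,h'(a)(j)\,h'(b)(l)=m\bigl(h(a),h(b)\bigr).
\]
It remains to check that $\mu\in\cR(\nu)$. Let $b=(i;*,\dots,*)$ with $k$ stars,
so that $b(B)$ is the indicator that the root has label $i$ and degree $k+1$. By
parts (i) and (iii) of Lemma~\ref{lcone}, the functional $m(\cdot,h(b))$ is
nonnegative on $U_+$. By Farkas' lemma it agrees on $U$ with
$x\mapsto\sum_s\pi_sx(s)$ for some $\pi_s\ge0$. So the law of $A$, restricted to
this event, is $\sum_s\pi_sP_s$, as required.

This proves surjectivity and (ii). Finally, $\cB(\nu)$ is bounded because
$0\le M_\mu\le1$.
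\end{proof}

\begin{corollary}\label{cuniv}
A reversible probability measure $\mu$ on $\T_n$ is a convex combination of the
laws $P_s$ of a Galton--Watson measure with finitely many types if and only if it
is a projection of a reversible pair measure with finitely many labels. The same
holds with ``unimodular'' in place of ``reversible''.
\end{corollary}

\begin{proof}
A pair measure is a Galton--Watson law once a root type is added for each label.
This gives the ``if'' parts. If $\mu=\sum\pi_sP_s$ is reversible, then
$\mu\in\cR(\nu)$ and Theorem~\ref{tmain} applies.

Let $\mu=\sum\pi_sP_s$ be unimodular. By \cite[Proposition~2.2]{AL},
unimodularity is equivalent to the invariance, under exchanging $o$ and $w$, of
$\mu$ times counting measure on the neighbors $w$ of $o$. In particular
\[
\widetilde M(a,b):=\int\sum_{w\sim o}a(T_{ow})\,b(T_{wo})\,d\mu
\]
is symmetric. We first show that the mean degree $\widetilde M(*,*)$ is finite.
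Let $\mathcal D$ be the set of patterns $(i;*,\dots,*)$, whose sum is $*$. For
$b\in\mathcal D$, the quantity $\widetilde M(a,b)$ is finite and linear in
$h(a)$. Subspaces of $\R^S$ are closed, so $\one=\sum_r\lambda_rh(b_r)$ for
finitely many $b_r\in\mathcal D$ and $\lambda_r\in\R$. Thus
$\widetilde M(*,b)=\sum_r\lambda_r\widetilde M(b_r,b)$ for $b\in\mathcal D$.
Summing over $b$ gives
\[
\widetilde M(*,*)\le\sum_r|\lambda_r|\,\widetilde M(b_r,*)
=\sum_r|\lambda_r|\,\widetilde M(*,b_r)<\infty.
\]
Biasing $\mu$ by the degree of the root therefore gives a measure in $\cR(\nu)$.
Apply Theorem~\ref{tmain}, and bias the resulting pair measure by the reciprocal
of the degree. This yields a unimodular pair measure that projects to $\mu$.
\end{proof}

\begin{proposition}\label{punique}
If $\nu$ is strongly connected and leafless, then $\cB(\nu)$, and hence
$\cR(\nu)$, has at most one element.
\end{proposition}

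\begin{proof}
The matrix $Q$ given by $Qx:=\sum_{i,k\ge1}F_{i,k}(x,\one,\dots,\one)$ is
stochastic and irreducible, and it preserves $U$. Let $\pi$ be its stationary
distribution. For $m\in\cB(\nu)$, (B1) gives $m(\one,Qx)=m(\one,x)$. The
Ces\`aro means of $Q^rx$ converge to $(\pi\cdot x)\one$, so
$m(x,\one)=\pi\cdot x$. Also $h(i;)=0$, and for $k\ge1$,
\[
m\bigl(x,h(i;b_1,\dots,b_k)\bigr)
=m\bigl(F_{i,k}(x,h(b_2),\dots,h(b_k)),h(b_1)\bigr).
\]
By induction, $m(\cdot,h(b))$ is determined for every $b$.
\end{proof}

We now return to the relation $\mu\sim_f\nu$, in which the types of $\nu$ may not
be changed and the subtrees must be independent. A \emph{root law} is a
probability distribution $\rho$ on nonempty finite sequences of types that is
invariant under permutations.

\begin{theorem}\label{tgeneral}
Let $\nu$ be a Galton--Watson measure with finitely many types and no labels.
There exist $N$, a reversible measure $\mu$ on $\T_N$ and a randomized relabeling
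function $f$ with $\mu\sim_f\nu$ if and only if there are a symmetric bilinear
form $m$ on $U$ and a root law $\rho$ such that
\begin{equation}\label{ecrit}
m\bigl(x_0,F_k(x_1,\dots,x_k)\bigr)
=\sum_{s_0,\dots,s_k}\rho(s_0,\dots,s_k)\,x_0(s_0)\cdots x_k(s_k)
\end{equation}
for all $k\ge0$ and $x_0,\dots,x_k\in U$. If $\nu$ is leafless, then $f$ can be
chosen without randomization.
\end{theorem}

In terms of generating functions, \eqref{ecrit} says that $m(F(x),dx)$ is the
differential on $U$ of a power series with nonnegative coefficients. When
$U=\R^S$, it says that a symmetric matrix $m$ with total sum $1$ balances $\nu$
and has $\rho_m\ge0$.

\begin{proof}
For a root law $\rho$, let $\mu_\rho$ be the law of the unlabeled tree obtained
by drawing $(s_0,\dots,s_k)$ from $\rho$ and joining independent trees with laws
$P_{s_0},\dots,P_{s_k}$ to a root. For $x_r=h(a_r)$, the right side of
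\eqref{ecrit} equals $M_{\mu_\rho}(a_0,(a_1,\dots,a_k))$, by \eqref{estar}.

($\Rightarrow$) Let $\rho$ be the law of the types of the neighbors of the root,
in random order. Erasing the labels of $\mu$ gives $\mu_\rho$, so
$\mu_\rho\in\cR(\nu)$. The form given by Lemma~\ref{lform} satisfies
\eqref{ecrit} for $x_r=h(a_r)$, and hence on $U$.

($\Leftarrow$) By \eqref{ecrit}, $M_{\mu_\rho}(a,b)=m(h(a),h(b))$ for $b\ne*$.
Summing over $b=(*,\dots,*)$ gives the same for $b=*$. So $\mu_\rho$ is
reversible. It thus lies in $\cR(\nu)$, and $m\in\cB(\nu)$.

Let $(T,o)$ have law $\mu_\rho$. Fix finite Borel densities $p_s$ of $P_s$ with
respect to $\sum_tP_t$. Below, a choice with all weights zero is made uniformly.
Independently at every vertex $v$, with neighbors $w_0,\dots,w_k$, choose types
$\sigma(v,w_r)=s_r$ with probability proportional to
\[
\rho(s_0,\dots,s_k)\prod_rp_{s_r}(T_{vw_r}).
\]
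By Bayes' formula, given $\sigma(o,\cdot)$ the trees $T_{ow}$ are independent
with laws $P_{\sigma(o,w)}$.

The labels around $o$ should reveal $\sigma(o,\cdot)$ but nothing about
$\sigma(w,\cdot)$ for neighbors $w$. We arrange this by the standard device of
additive secret sharing. Identify $S$ with a cyclic group. For all directed edges
let $\eta(v,w)$ be independent and uniform in $S$. If $\deg v\ge2$, put
\[
\xi(v,w):=\sigma(v,w)+\sum_{w'\sim v}\eta(v,w').
\]
If $\deg v=1$, let $\xi(v,w)$ be another independent uniform element. Put
$y(v,w):=(\xi(v,w),\eta(v,w))$, color the edge $(v,w)$ by $(y(v,w),y(w,v))$, and
let $g$ be the encoding of these colors. Label each vertex $v$ by $g(v)$ and an
independent fair bit. No step refers to the root, so the law $\mu$ of the labeled
tree is reversible.

The labels of $o$ and its neighbors carry the same information as their bits, the
value $g(o)$, and the pairs $y(o,w)$ and $y(w,o)$ for $w\sim o$. If
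$\deg o\ge2$, then $y(o,\cdot)$ carries the same information as
$(\sigma(o,\cdot),\eta(o,\cdot))$. Given $T$ and $\sigma$, the bits, $g(o)$,
$\eta(o,\cdot)$ and the pairs $y(w,o)$ are independent and uniform. Indeed, if
$\deg w\ge2$, then $\xi(w,o)$ contains a summand $\eta(w,w')$ with $w'\ne o$.

So if $\deg o\ge2$, these labels determine $\sigma(o,\cdot)$, and given them the
trees $T_{ow}$ are independent with laws $P_{\sigma(o,w)}$. In this case $f$
gives $w$ the type $\sigma(o,w)$. If $o$ has a single neighbor $w$, these labels
are independent of $T_{ow}$, and $f$ gives $w$ the type $s$ with probability
proportional to $\rho(s)p_s(T_{ow})$. Given this type, $T_{ow}$ has law $P_s$.

Now continue away from the root. If $v$ has type $s$ and children
$w_1,\dots,w_k$, then $f$ gives them types $s_1,\dots,s_k$ with probability
proportional to
\[
\nu_s(s_1,\dots,s_k)\prod_rp_{s_r}(T_{vw_r}).
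\]
Each choice uses the uniform variables of the vertices that receive types: their
ranks order these vertices, and their sum modulo $1$ makes the choice. By Bayes'
formula, the types of the children have law $\nu_s$, and given these types their
subtrees are independent with laws $P_{s_r}$. Induction on the level gives
$\mu\sim_f\nu$.

We used only that the uniform variables are independent and uniform given $T$ and
the labels of $o$ and its neighbors. If $\nu$ is leafless, such variables can be
computed from the labels. Take disjoint infinite sets
$I_r\subset\{r+1,r+2,\dots\}$, $r\ge1$. For $v$ at depth $r$ and $l\in I_r$, add
modulo $2$ the bits of the descendants of $v$ at depth $l$. These sums involve
disjoint nonempty sets of vertices of depth at least $2$. Use them as the binary
digits of the variable at $v$.
\end{proof}

\begin{example}\label{xsigned}
Let $S=\{-1,1\}$ and let each vertex have one or two children, with
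\[
\nu_s(t)=\frac14\Bigl(1+\frac t4+\frac s{16}+\frac{st}2\Bigr),\qquad
\nu_s(t,t')=\frac18\Bigl(1-\frac{t+t'}4-\frac s{16}\Bigr).
\]
This measure is strongly connected and leafless. Since $F_1(\one)$ is not
constant, $U=\R^S$. For $m_{st}=\frac14+st$ we find
\[
\rho_m(s,t)=\frac18\Bigl(1+\frac{s+t}4+2st\Bigr),\qquad
\rho_m(s,t,t')=\frac1{16}\Bigl(1-\frac{s+t+t'}4\Bigr).
\]
Both are symmetric, and the rows of $m$ sum to $\frac12$. So $m\in\cB(\nu)$, and
by Proposition~\ref{punique} it is the only element. Thus $\cR(\nu)$ consists of
one measure. But $\rho_m(1,-1)<0$, so by Theorem~\ref{tgeneral} there are no $f$
and reversible $\mu$ with $\mu\sim_f\nu$. Each subtree is a $\nu$-tree, yet the
subtrees become independent only after a change of types as in Lemma~\ref{lcone}.
\end{example}

\section{Two special cases}

Call a relabeling function \emph{local} if a vertex labeled $j$ whose parent is
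labeled $i$ gets the type $\varphi(i,j)$, for some map $\varphi\colon[N]^2\to S$.
The cases studied in \cite{A13} are $\varphi(i,j)=(i,j)$ and $\varphi(i,j)=j$.

\begin{theorem}\label{tlocal}
Let $\nu$ be a Galton--Watson measure with finitely many types and no labels.
There exist $N$, a reversible measure $\mu$ on $\T_N$ and a local $f$ with
$\mu\sim_f\nu$ if and only if some symmetric probability matrix $m$ balances
$\nu$, that is, if and only if $mF$ is a gradient for some such $m$.
\end{theorem}

\begin{proof}
The coordinate $s_0$ of $mF(x)$ is
$\sum\rho_m(s_0,s_1,\dots,s_k)x(s_1)\cdots x(s_k)$. So $mF$ has a symmetric
Jacobian exactly when $m$ balances $\nu$. Sufficiency is part of
Lemma~\ref{lpair}.

For necessity, let $i,j$ be the labels of $o,o'$, and let $m$ be the law of
$(\varphi(i,j),\varphi(j,i))$. It is symmetric by reversibility. Consider the
probability that $o'$ has type $s_0$ and that the other neighbors of $o$, in
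random order, have types $s_1,\dots,s_k$. It is symmetric in $s_0,\dots,s_k$. By
Lemma~\ref{lexch} it equals the probability that $\varphi(j,i)=s_0$ and that the
children of $o'$ have types $s_1,\dots,s_k$. Since $\mu\sim_f\nu$, the latter is
$\sum_tm_{ts_0}\nu_t(s_1,\dots,s_k)$. So $m$ balances $\nu$.
\end{proof}

For $\varphi(i,j)=(i,j)$, the matrix in this proof is supported on the entries
$((i,j),(j,i))$. Theorem~3.5 of \cite{A13} thus concerns balancing matrices with
this particular support. The next two examples show that local relabelings give
new measures $\nu$, and that general relabelings give still more.

\begin{example}
Let $S=\{1,2\}$ and
$F(x_1,x_2)=(\frac38+\frac12x_1^2+\frac18x_2^2,\;x_1x_2)$. This measure is
strongly connected and $U=\R^2$. Its offspring distributions are not multinomial,
as \cite[Theorem~4.1]{A13} would require. Nor are its types ordered pairs of
labels: each type can have a child of the same type, so they would be $(i,i)$ and
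$(j,j)$ with $i\ne j$, and neither could be a child of the other.

The field $mF$ is a gradient exactly when $m_{11}=4m_{22}$. So
Theorem~\ref{tlocal} applies. Moreover, $\cB(\nu)$ is the segment of symmetric
probability matrices with $m_{11}=4m_{22}$. Hence Proposition~\ref{punique} can
fail when there are leaves.
\end{example}

\begin{example}
Let $S=\{1,2\}$. A vertex of type $s$ has $s$ children with probability $\frac34$
and $3-s$ children otherwise, and the children of a vertex with $k$ children all
have type $k$. Again $U=\R^2$. The matrix with $m_{11}=m_{22}=\frac34$ and
$m_{12}=m_{21}=-\frac14$ gives $\rho_m(1,1)=\rho_m(2,2,2)=\frac12$, and
$\rho_m=0$ elsewhere. By Theorem~\ref{tgeneral}, $\mu\sim_f\nu$ for some
reversible $\mu$ and nonrandom $f$. By Proposition~\ref{punique}, no symmetric
probability matrix balances $\nu$. So $f$ cannot be local.
\end{example}

Our second special case is the question on independence. Let the types be ordered
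pairs of labels. Write $\nu_{i,j}(j_1,\dots,j_k)$ for the probability that the
children of a vertex of type $(i,j)$, in random order, have labels
$j_1,\dots,j_k$. Write $P_{i,j}$ for the law of its labeled subtree. For pairs
that are not types, choose $\nu_{i,j}$ arbitrarily. Types equal to labels are the
case in which $\nu_{i,j}$ does not depend on $i$.

\begin{theorem}\label{tindep}
Let $\mu$ be a reversible measure on $\T_n$. Suppose that, given the labels of
the root and its neighbors, the subtree of each neighbor has law $P_{i,j}$, where
$i$ is the label of the root and $j$ is that of the neighbor. Then these subtrees
are conditionally independent.
\end{theorem}

\begin{proof}
In this proof patterns are built from the indicators $*_j$ that the root has
label $j$, in place of $*$. Each pattern then prescribes a root label, and
\eqref{estar} and \eqref{emove} still hold. If $a$ has root label $j$, put
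$q_i(a):=\int a\,dP_{i,j}$. The branching property gives
\begin{equation}\label{eq}
q_l(i;a,b_2,\dots,b_k)=q_i(a)\,q_l(i;*_j,b_2,\dots,b_k).
\end{equation}
We claim that for $a$ and $b$ with root labels $j$ and $i$,
\begin{equation}\label{eclaim}
M_\mu(a,b)=q_i(a)\,M_\mu(*_j,b).
\end{equation}
For $b=*_i$ and $b=(i;)$ this follows from the hypothesis. Let
$b=(i;b_1,\dots,b_k)$, where $b_1$ has root label $l$. By \eqref{emove} and
induction,
\[
M_\mu(a,b)=q_l(i;a,b_2,\dots,b_k)\,M_\mu(*_i,b_1).
\]
The same holds with $*_j$ in place of $a$, so \eqref{eq} gives \eqref{eclaim}.

Let $a_0,\dots,a_k$ have root labels $j_0,\dots,j_k$. Applying \eqref{estar} and
\eqref{eclaim} to each of them in turn, we get
\[
\int(i;a_0,\dots,a_k)\,d\mu
=\prod_{r=0}^kq_i(a_r)\int(i;*_{j_0},\dots,*_{j_k})\,d\mu.
\]
The right side is the integral of $(i;a_0,\dots,a_k)$ for the measure that agrees
with $\mu$ on the labels of the root and its neighbors and has conditionally
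independent subtrees with laws $P_{i,j}$. So the two measures coincide.
\end{proof}

\section{Infinitely many types}\label{scount}

The finiteness of $S$ cannot be dropped from Theorem~\ref{tmain}(ii) or
Corollary~\ref{cuniv}, even if infinitely many labels are allowed.

\begin{proposition}\label{pcount}
Some reversible measure on unlabeled trees is the law of a Galton--Watson tree
with countably many types and a random root type, but is not a projection of a
reversible pair measure with countably many labels.
\end{proposition}

\begin{proof}
Let $\Xi_r\subset\Z$, $r\ge1$, be independent stationary renewal processes, where
$\Xi_r$ has gap distribution proportional to $(1-2^{-r})^t$ on $1\le t\le L_r$.
Let $-\alpha_r$ be its last point in $(-\infty,0]$ and $\beta_r$ its first point
in $(0,\infty)$. Then $\mathbf P(\alpha_r=a,\beta_r=b)$ is proportional to
$(1-2^{-r})^{a+b}$ on $a+b\le L_r$. So, given the event
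$E_r:=\{\alpha_r,\beta_r\le L_r/2\}$, the restrictions of $\Xi_r$ to the two
half-lines are independent. The same is true given any value of
$(\alpha_r,\beta_r)$.

As $L_r\to\infty$, the law of $(\alpha_r,\beta_r)$ tends to the one for a
Bernoulli set of density $2^{-r}$. We can thus choose $L_r$ with
$\mathbf P(E_r^c)\le2^{-r}$ and $\mathbf P(0\in\Xi_r)\le2^{1-r}$. Put
$X_v:=\max\{r:v\in\Xi_r\}$, with $\max\emptyset:=0$, so that
$\mathbf EX_0<\infty$. Let $Y$ record $X_0$ and the triples
$(r,\alpha_r,\beta_r)$ for which $E_r$ fails. By the Borel--Cantelli lemma, $Y$
takes countably many values. Given $Y$, the sequences $(X_v)_{v<0}$ and
$(X_v)_{v>0}$ are independent.

Attach $X_v$ leaves to each vertex $v$ of the line $\Z$. Bias the law by
$2+2X_0$, and choose the root among $0$ and its leaves with probability
proportional to the degree. The resulting measure $\mu$ is reversible. Indeed,
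the two orientations of an edge from $0$ to a leaf have equal weight, and the
reverse of $(0,1)$ is a translate of $(0,-1)$.

The bias and the choice of the root depend on $X$ only through $Y$. Give a vertex
$v\in\Z\setminus\{0\}$ the type consisting of $Y$, $v$ and the values of $X$
strictly between $0$ and $v$. Give $0$ the type consisting of $Y$ and whether $0$
is the root. A leaf that is the root gets a separate type recording $Y$, and all
other leaves get one childless type. With these types, $\mu$ is a Galton--Watson
law.

Suppose that $\mu$ is a projection of a reversible pair measure with countably
many labels. Condition on $o$ and $o'$ both lying on the line, and continue along
it as $v_0=o,v_1=o',v_2,\dots$. The step from $(v_0,v_1)$ to $(v_1,v_0)$
preserves the law by reversibility. The step from $(v_1,v_0)$ to $(v_1,v_2)$
preserves it because $o'$ is a uniform neighbor. So the pair types along the line
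form a stationary sequence, and by Poincar\'e recurrence the type of $o'$ recurs.

Hence there are a type $t$ that occurs with positive probability and an integer
$D\ge1$ with the following property. With positive probability, a vertex of type
$t$ has a proper descendant of type $t$, reached through vertices with at most
$D$ children. By the branching property, for every length the tree contains with
positive probability a path of that length on which all degrees are at most
$D+1$. But the interior of a path lies on the line, and any $L_D$ consecutive
vertices of the line include a point of $\Xi_D$, whose degree is at least $D+2$.
This is a contradiction.
\end{proof}

Two questions remain. We do not know whether the randomization in
Theorem~\ref{tgeneral} can be removed when $\nu$ has leaves. We also do not know
whether the number of new types in Lemma~\ref{lcone} can be bounded by a
polynomial in $|S|$.

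\end{document}
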